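\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathscr D}
\newcommand{\B}{\mathscr B}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\ev}{{\rm ev}}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Spaces without infinitesimal Finsler lines are UIH]{Spaces without infinitesimal Finsler lines\\ are universally infinitesimally Hilbertian}
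\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis proved that a complete metric space is universally infinitesimally Hilbertian (UIH) if blow-ups of its curves split off a factor $\R$. We show that no splitting is needed. It is enough that every curve has, at almost every time, one blow-up which is not a lift of a line under a submetry onto a non-Euclidean normed plane. For instance, one tangent at each point suffices if it is a proper CAT(0) space or a sub-Riemannian Carnot group. We also show that UIH passes from the tangents to the space whenever the Hausdorff dimension is finite, and that this is sharp: for every gauge $h$ decaying faster than all powers, there is a compact geodesic $\mathcal H^h$-null space which is not UIH, although all its tangents are locally $\R$-trees.
\end{abstract}
\maketitle

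\section{Introduction}
Following Gigli \cite{Gig}, one calls a metric measure space $(X,\mu)$ \emph{infinitesimally Hilbertian} when the norm of $W^{1,2}(X,\mu)$ comes from a scalar product. This condition separates Riemannian from Finsler behaviour, and it makes the Laplacian and the heat flow linear. When no measure is distinguished, it is natural to require it of all measures.

\begin{definition}
A complete metric space $X$ is \emph{universally infinitesimally Hilbertian (UIH)} if $(X,\mu)$ is infinitesimally Hilbertian whenever $\mu$ is a Radon measure that is finite on bounded sets.
\end{definition}

The property was first established one class at a time, for Euclidean spaces \cite{GP}, Riemannian manifolds \cite{LP}, locally CAT($\kappa$) spaces \cite{DGPS} and sub-Riemannian manifolds \cite{LLP}, among others. N\'u\~nez-Zimbr\'on, Pasqualetto and Soultanis \cite[Theorem 1.2]{NPS} then found a criterion in terms of tangents: $X$ is UIH if one can choose a tangent at each point so that, at almost every time, the blow-up of every Lipschitz curve splits off a factor $\R$. This applies to Alexandrov spaces and to finite dimensional RCD spaces. It misses upper curvature bounds and sub-Riemannian geometry, where lines need not split. Our main result replaces splitting by a much weaker condition.

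\begin{theorem}\label{thm:main}
Let $X$ be a complete metric space. Suppose that for every Lipschitz curve $\gamma$ in $X$ and a.e.\ $t$ with $|\gamma'_t|>0$, at least one blow-up of $\gamma$ at $t$ is not a Finsler line. Then $X$ is UIH.
\end{theorem}

Here tangents are ultratangents, which include the proper Gromov--Hausdorff tangents (Section \ref{sec:tan}). A \emph{subquotient} of a metric space $Y$ is the image of a subset $Y_0\subset Y$ under a submetry (Section \ref{sec:subm}). A geodesic line $\ell\subset Y$ is a \emph{Finsler line} if there are a set $Y_0$ with $\ell\subset Y_0\subset Y$, a non-Euclidean normed plane $V$, and a submetry $Y_0\to V$ which maps $\ell$ isometrically onto a linear subspace of $V$.

\begin{remark}
If no non-Euclidean normed plane is a \emph{subset} of a tangent of $X$, then $X$ has property (ET) of Lytchak and Wenger \cite[Proposition 11.2]{LW}. This property is weaker than UIH \cite[Theorem A.1]{NPS}, although the two agree for metric surfaces \cite{LS}. By Theorem \ref{thm:main}, excluding such planes as \emph{subquotients} gives UIH.

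Among conditions on tangents that are inherited by subquotients, this one is the weakest possible. Indeed, a non-Euclidean normed plane is its own only tangent and is not UIH.
\end{remark}

A splitting line is never a Finsler line (Proposition \ref{prop:split}), so Theorem \ref{thm:main} contains the criterion of \cite{NPS}. The following corollary lists that case together with three new ones.

\begin{corollary}\label{cor:one}
A complete metric space is UIH if at each point it has at least one tangent $Y$ of one of the following types:
\begin{itemize}
\item[(i)] every line in $Y$ splits off a factor $\R$;
\item[(ii)] $Y$ is a subquotient of a proper ${\rm CAT}(0)$ space;
\item[(iii)] $Y$ is a subquotient of a sub-Riemannian Carnot group;
\item[(iv)] $\mathcal H^2(Y)=0$.
\end{itemize}
\end{corollary}

The type and the sequence of scales may depend on the point in an arbitrary way. Tangents of sub-Riemannian manifolds are of type (iii) by \cite{Bel}, also at singular points.

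One would like to go further and ask only that the tangents be UIH themselves. The next two theorems show that the answer depends on the dimension.

\begin{theorem}\label{thm:finite}
Let $X$ be a complete metric space of finite Hausdorff dimension. If all tangents of $X$ are UIH, then so is $X$. It suffices to assume this for the tangents at $\gamma_t$, for every Lipschitz curve $\gamma$ and a.e.\ $t$ with $|\gamma_t'|>0$.
\end{theorem}

\begin{theorem}\label{thm:example}
There are compact geodesic spaces $X$ which are not UIH and have an $\R$-tree as a tangent at every point. Moreover, either of the following can be arranged.
\begin{itemize}
\item[(a)] Every tangent of $X$ is locally an $\R$-tree, hence UIH, and $\mathcal H^h(X)=0$. Here $h$ is any prescribed gauge function such that $h(t)=o(t^N)$ as $t\to0$, for all $N$.
\item[(b)] $X$ has Hausdorff dimension $2$.
\end{itemize}
\end{theorem}

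By (a), the dimension bound in Theorem \ref{thm:finite} cannot be relaxed to any gauge that decays faster than all powers. By (b), one UIH tangent at each point is not enough there, and properness cannot be dropped from Corollary \ref{cor:one}(ii).

Theorem \ref{thm:main} comes from a statement which holds in every metric measure space: the fibres of the tangent module are visible in \emph{every} tangent. We write $\D(X,\mu)$ for the space of derivations with divergence and bounded support (Section \ref{sec:sob}).

\begin{theorem}\label{thm:structure}
Let $(X,\mu)$ be a metric measure space and $\B\subset\D(X,\mu)$ a countable $\Q$-linear subspace. For $\mu$-a.e.\ $x$, the Banach space $V_x$ obtained by completing $\B$ in the seminorm $b\mapsto|b|(x)$ is a subquotient of every tangent of $X$ at $x$.
\end{theorem}

The closest precedent is due to Cheeger, Kleiner and Schioppa \cite{CKS}. They proved that, in a doubling Lipschitz differentiability space, blow-ups of charts are submetries onto the fibres of the tangent bundle, and they pointed out counterparts for derivations when the measure is asymptotically doubling. Lipschitz quotient versions, again under doubling assumptions, are due to David \cite{Dav} and Schioppa \cite{Sch1}. Schioppa \cite{Sch3} also blew up derivations together with an asymptotically doubling measure, as we do in the proof of Theorem \ref{thm:finite}. Since UIH involves all measures, we can make no doubling assumption.

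Theorems \ref{thm:main} and \ref{thm:finite} have no converse, see Remark \ref{rmk:converse}. We leave open whether one UIH tangent at each point suffices when $X$ is doubling. The appendix answers a further question from \cite{NPS}, by a short argument that does not use tangents: ${\rm RCD}(K,\infty)$ spaces are UIH.

\section{Preliminaries}
\subsection{Sobolev spaces and derivations}\label{sec:sob}
We use the conventions of \cite{NPS}. A metric measure space is a complete metric space with a boundedly finite Radon measure. Balls $B(x,r)$ and neighbourhoods $B(S,r)$ are open. We write $\LIP_{bs}(X)$ for the Lipschitz functions with bounded support, and $\Lip_af(x)=\inf_{r>0}\Lip(f|_{B(x,r)})$.

Every $f\in W^{1,2}(X,\mu)$ has a minimal weak upper gradient $|Df|$, and by \cite{AGS13} there are $f_n\in\LIP_{bs}(X)$ with
\begin{equation}\label{eq:density}
f_n\to f\quad\text{and}\quad\Lip_af_n\to|Df|\quad\text{in }L^2(\mu).
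\end{equation}
Infinitesimal Hilbertianity is equivalent \cite{Gig} to the identity
\begin{equation}\label{eq:par}
|D(f+g)|^2+|D(f-g)|^2=2|Df|^2+2|Dg|^2\quad\mu\text{-a.e., for all }f,g\in W^{1,2}(X,\mu).
\end{equation}
These objects do not change when $X$ is replaced by $\spt\mu$, see \cite{DGP} and \cite[Remark 2.1]{NPS}. In particular, closed subsets of UIH spaces are UIH. Moreover, each tangent of $\spt\mu$ is a closed subset of the corresponding tangent of $X$. In proving Theorems \ref{thm:main}, \ref{thm:finite} and \ref{thm:structure} we may therefore assume that $X=\spt\mu$, so that $X$ is separable. We fix a dense sequence $(y_i)_{i\ge1}$ in $\spt\mu$ and set $\varphi_i=d(y_i,\cdot)$.

A \emph{derivation} \cite{DM} is a linear map $b\colon\LIP_{bs}(X)\to L^0(\mu)$ which satisfies the Leibniz rule and a bound $|b(f)|\le G\Lip_af$ with $G\in L^2(\mu)$. The least such $G$ is denoted by $|b|$. We let $\D=\D(X,\mu)$ consist of those $b$ for which $|b|$ has bounded support and there is $\div b\in L^2(\mu)$ with $\int b(f)\d\mu=-\int f\div b\d\mu$ for all $f\in\LIP_{bs}(X)$. Such derivations are local, so they act on all Lipschitz functions $f$, and
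\begin{equation}\label{eq:ibp}
\int\chi\,b(f)\d\mu=-\int f\,\big(\chi\div b+b(\chi)\big)\d\mu\quad\text{for }\chi\in\LIP_{bs}(X).
\end{equation}
For a measure $\eta$ on $C([0,1];X)$ we write $\hat\eta=\eta\otimes\mathcal L^1|_{[0,1]}$, and we put $\ev(\gamma,t)=\gamma_t$. We rely on three known facts.
\begin{itemize}
\item[(D1)] For $b\in\D$ one has $|b|=\sup_i|b(\varphi_i)|$ a.e.\ \cite[Proposition 5.5]{DGPS}.
\item[(D2)] For $b\in\D$ there is a finite measure $\eta$, concentrated on non-constant Lipschitz curves of constant speed, such that
\[
|b|\mu=\ev_\#\big(|\gamma_t'|\,\hat\eta\big),\qquad b(f)\mu=\ev_\#\big((f\circ\gamma)'_t\,\hat\eta\big)\quad\text{for all Lipschitz }f.
\]
This is the superposition principle of Paolini and Stepanov \cite{PS1,PS2}, in the form of \cite[Theorem 4.9 and Lemma 6.1]{DGPS}.
\item[(D3)] If $|b_1+b_2|^2+|b_1-b_2|^2=2|b_1|^2+2|b_2|^2$ a.e.\ for all $b_1,b_2\in\D$, then $(X,\mu)$ is infinitesimally Hilbertian \cite[Theorem 3.1]{NPS}. Cut-off functions reduce the cited statement to derivations with bounded support.
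\end{itemize}
The following consequence is implicit in \cite{NPS}.

\begin{lemma}\label{lem:test}
The space $(X,\mu)$ is infinitesimally Hilbertian if, for all $b_1,b_2\in\D$ and $f,g\in\LIP_{bs}(X)$,
\begin{equation}\label{eq:test}
b_1(f+g)+b_2(f-g)\le\big(|b_1|^2+|b_2|^2\big)^{1/2}\big(2\Lip(f)^2+2\Lip(g)^2\big)^{1/2}\quad\mu\text{-a.e.}
\end{equation}
\end{lemma}
\begin{proof}
The left side equals $(b_1+b_2)(f)+(b_1-b_2)(g)$. Take $f=s(R-\varphi_i)^+$ and $g=t(R-\varphi_j)^+$, where $R$ is large and $s,t\in\Q$ satisfy $s^2+t^2\le1$. By (D1), the supremum over $i,j,s,t$ gives $|b_1+b_2|^2+|b_1-b_2|^2\le2|b_1|^2+2|b_2|^2$. The same inequality for the pair $b_1+b_2$, $b_1-b_2$ is the reverse one. Now apply (D3).
\end{proof}

\subsection{Submetries}\label{sec:subm}
A map $\pi\colon Y_0\to V$ between non-empty metric spaces is a \emph{submetry} if it is $1$-Lipschitz and, for all $y\in Y_0$ and $v\in V$, there is $y'\in\pi^{-1}(v)$ with $d(y,y')=d(\pi(y),v)$. Submetries can be composed and restricted to preimages of subsets. Hence a subquotient of a subquotient is a subquotient.

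Suppose that $V$ is a normed plane and that $Y_0$ lies in a proper space $Y$. By compactness, $\pi$ extends to a submetry on the closure of $Y_0$, so we may take $Y_0$ closed. For a unit vector $v$, a \emph{$v$-lift} is an isometric embedding $\gamma\colon\R\to Y_0$ with $\pi(\gamma_t)=\pi(\gamma_0)+tv$. There is one through every $y\in Y_0$: lift the points $\pi(y)+kv/n$, $k\in\Z$, successively, and let $n\to\infty$.

Compactness also allows us to pass to limits. If closed subsets of $Y$ through a common point carry submetries onto $V$ which vanish at that point, then a subsequence converges, in the Kuratowski sense, to a closed set with a submetry onto $V$. Limits of $v$-lifts are $v$-lifts.

Finally, a norm is Euclidean as soon as
\begin{equation}\label{eq:parV}
\|sv+w\|^2+\|sv-w\|^2\le2s^2+2\quad\text{for all unit vectors }v,w\text{ and all }s>0,
\end{equation}
since the parallelogram inequality implies its own reverse.

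\subsection{Tangents of metric spaces}\label{sec:tan}
A \emph{tangent} of $X$ at $x$ is an ultralimit $(Y,o)=\lim_\omega(X,d/r_j,x)$, where $r_j\to0$ and $\omega$ is a non-principal ultrafilter. Its points are classes $[z_j]$ of sequences with $d(z_j,x)=O(r_j)$. We understand Gromov--Hausdorff tangents to be proper, so that they are tangents in this sense.

The \emph{blow-up} in $Y$ of a Lipschitz curve $\gamma$ with $\gamma_t=x$ is $\gamma_\infty(s)=[\gamma_{t+sr_j}]$. At a.e.\ $t$ the curve is metrically differentiable \cite{Kir} and
\begin{equation}\label{eq:speed}
|\gamma_t'|=\sup_i|(\varphi_i\circ\gamma)'_t|.
\end{equation}
If in addition $|\gamma'_t|>0$, then every blow-up at $t$ is a geodesic line with speed $|\gamma'_t|$.

\section{Integral curves of derivations}
For $b\in\D$ set $v_b(x)=(b(\varphi_i)(x))_{i\ge1}\in\ell^\infty$. By (D1) we can choose Borel representatives with $|b|(x)=\|v_b(x)\|$ everywhere. We say that a Lipschitz curve $\gamma$ \emph{follows $b$ at $t$} if it is metrically differentiable at $t$ with $|\gamma_t'|>0$, if $|b|(\gamma_t)>0$, and if
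\begin{equation}\label{eq:follow}
\big((\varphi_i\circ\gamma)'_t\big)_{i\ge1}=\frac{|\gamma'_t|}{|b|(\gamma_t)}\,v_b(\gamma_t).
\end{equation}
The curves in (D2) have the direction of $b$ only on average, because $\ell^\infty$ is not strictly convex. We correct this by changing the metric. A similar renorming appears in \cite{Sch2}.

\begin{lemma}\label{lem:curves}
For each $b\in\D$ there is a finite measure $\eta_b$ on Lipschitz curves such that $\ev_\#\hat\eta_b$ and $|b|\mu$ have the same null sets, and $\gamma$ follows $b$ at $t$ for $\hat\eta_b$-a.e.\ $(\gamma,t)$.
\end{lemma}
\begin{proof}
The map $F=\big(2^{-i}(\varphi_i-\varphi_i(y_1))\big)_i\colon X\to\ell^2$ is $1$-Lipschitz. Put $b(F)=(2^{-i}b(\varphi_i))_i$ and
\[
\tilde d(x,y)=d(x,y)+|F(x)-F(y)|.
\]
Since $d\le\tilde d\le2d$, we have $b\in\D(X,\tilde d,\mu)$, and its pointwise norm $|b|^\sim$ in this space satisfies $|b|\le|b|^\sim\le2|b|$.

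Fix $y\in X$ and let $H=|F-F(y)|$. Set $u=(F-F(y))/H$ where $H>0$, and $u=0$ elsewhere. Along any Lipschitz curve, $(H\circ\gamma)'_t=\langle u(\gamma_t),(F\circ\gamma)'_t\rangle$ for a.e.\ $t$. By (D2) it follows that $b(H)=\langle u,b(F)\rangle$. Applying (D1) in $(X,\tilde d)$ we get
\begin{equation}\label{eq:renorm}
|b|^\sim\le|b|+|b(F)|.
\end{equation}

Let $\eta_b$ be given by (D2) in $(X,\tilde d)$. The claim about null sets is then clear. Let $w=b(F)/|b(F)|$, with $w=0$ where $b(F)=0$. From (D1) and the formula for $b(\varphi_i)\mu$ in (D2) we obtain
\[
\int|b|\d\mu\le\int|\gamma_t'|\d\hat\eta_b,\qquad
\int|b(F)|\d\mu=\int\langle w(\gamma_t),(F\circ\gamma)'_t\rangle\d\hat\eta_b\le\int|(F\circ\gamma)'_t|\d\hat\eta_b,
\]
where $|\gamma_t'|$ is the $d$-speed. The $\tilde d$-speed is $|\gamma_t'|+|(F\circ\gamma)'_t|$, so the right sides add up to $\int|b|^\sim\d\mu$. By \eqref{eq:renorm} both inequalities are equalities. Hence $(F\circ\gamma)'_t$ is a non-negative multiple of $b(F)(\gamma_t)$ for $\hat\eta_b$-a.e.\ $(\gamma,t)$. The speed is positive a.e., and \eqref{eq:speed} determines the multiple. This gives \eqref{eq:follow}.
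\end{proof}

Let $A$ be a compact set on which $|b|$ and all $b(\varphi_i)$ are continuous. For $m\ge1$ and $r>0$, let $T(A,b,m,r)$ be the set of $z\in A$ for which there is $z'\in A$ with
\begin{equation}\label{eq:step}
d(z,z')\le r\Big(|b|(z)+\frac1m\Big),\qquad\big|\varphi_i(z')-\varphi_i(z)-r\,b(\varphi_i)(z)\big|\le\frac rm\quad\text{for }i\le m.
\end{equation}
This set is compact.

\begin{lemma}\label{lem:step}
Almost every $z\in A$ belongs to $T(A,b,m,r)$ for all sufficiently small $r$.
\end{lemma}
\begin{proof}
The exceptional set $E\subset A$ is Borel. It lies in $\{|b|>0\}$, since elsewhere we may take $z'=z$. Suppose that $z=\gamma_t\in A$, that $\gamma$ follows $b$ at $t$, and that $t$ is a density point of $\gamma^{-1}(A)$. As $r\to0$ there are then times $t_r\in\gamma^{-1}(A)$ with
\[
t_r=t+r\,|b|(z)/|\gamma'_t|+o(r).
\]
The point $z'=\gamma_{t_r}$ satisfies \eqref{eq:step} for small $r$, so $z\notin E$. Thus $\ev_\#\hat\eta_b(E)=0$, and $\mu(E)=0$ by Lemma \ref{lem:curves}.
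\end{proof}

\section{Finsler lines and Theorem \ref{thm:main}}
\subsection{Normed subquotients of tangents}
We iterate Lemma \ref{lem:step}. The measure is never blown up, and this is why all sequences of scales are allowed.

\begin{proposition}\label{prop:structure}
In the setting of Theorem \ref{thm:structure} there is a Borel set $X'$ of full measure with the following properties.
\begin{itemize}
\item[(i)] For $x\in X'$, every tangent $(Y,o)$ at $x$ contains a set $Y_0\ni o$ with a submetry $\pi\colon Y_0\to V_x$.
\item[(ii)] For $b\in\B$ and $\hat\eta_b$-a.e.\ $(\gamma,t)$ we have $x=\gamma_t\in X'$, and in every tangent at $x$ one can choose $Y_0$ and $\pi$ so that $\gamma_\infty(\R)\subset Y_0$ and $\pi\circ\gamma_\infty$ is linear with speed $|\gamma_t'|>0$.
\end{itemize}
\end{proposition}
\begin{proof}
Outside a null set, $b\mapsto v_b(x)$ is $\Q$-linear on $\B$, and $V_x$ is the closure of $\{v_b(x):b\in\B\}$ in $\ell^\infty$. Let $A_1$ be a compact set of such points on which $|b|$ and $b(\varphi_i)$ are continuous for all $b\in\B$ and all $i$. Fix $\varepsilon>0$. By Lemma \ref{lem:step} we can choose numbers $\rho_m(b)>0$ recursively so that the compact sets
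\[
A_{m+1}=\bigcap_{b\in\B}\ \bigcap_{0<r<\rho_m(b)}T(A_m,b,m,r)\subset A_m
\]
satisfy $\mu(A_m\setminus A_{m+1})\le2^{-m}\varepsilon$. Let $A_\infty=\bigcap_mA_m$. By Lusin's theorem, countably many sets $A_\infty$ obtained in this way cover almost all of $X$. Their union is $X'$.

Let $x\in A_\infty$ and $(Y,o)=\lim_\omega(X,d/r_j,x)$. The map
\[
\Phi\colon Y\to\ell^\infty,\qquad\Phi([z_j])=\Big(\lim_\omega\frac{\varphi_i(z_j)-\varphi_i(x)}{r_j}\Big)_{i\ge1},
\]
is $1$-Lipschitz. Let $Y_\infty$ be the set of points with a representative $(z_j)$ such that $\{j:z_j\in A_m\}\in\omega$ for every $m$. Define $Y_0=Y_\infty\cap\Phi^{-1}(V_x)$ and $\pi=\Phi|_{Y_0}$. Clearly $o\in Y_0$.

Let $y=[z_j]\in Y_0$, with a representative as above, and let $v\in V_x$. Choose $b_m\in\B$ with $v_{b_m}(x)\to v$. Let $J_m$ be the set of indices $j\ge m$ such that
\begin{itemize}
\item $z_j\in A_{m+1}$ and $r_j<\rho_m(b_m)$;
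\item each of $|b_m|,b_m(\varphi_1),\dots,b_m(\varphi_m)$ changes by at most $1/m$ between $z_j$ and $x$.
\end{itemize}
Since $z_j\to x$, continuity on $A_1$ gives $J_m\in\omega$. For $j\in J_1$ let $m(j)$ be the largest $m$ with $j\in J_m$. Then $\lim_\omega m(j)=\infty$. Choose $z_j'\in A_{m(j)}$ satisfying \eqref{eq:step} with $z=z_j$, $r=r_j$, $m=m(j)$ and $b=b_{m(j)}$, and put $z_j'=x$ for $j\notin J_1$. The point $y'=[z_j']$ lies in $Y_\infty$, and
\[
d(y,y')\le\|v\|,\qquad\Phi(y')=\Phi(y)+v.
\]
Hence $y'\in Y_0$, and $\pi$ is a submetry. This proves (i).

For $\hat\eta_b$-a.e.\ $(\gamma,t)$, the curve follows $b$ at $t$, and for one of our sets $A_\infty$ the time $t$ belongs to $\gamma^{-1}(A_\infty)$ and is a density point of it. Each $\gamma_\infty(s)$ then has a representative in $A_\infty$. By \eqref{eq:follow}, $\Phi(\gamma_\infty(s))=s|\gamma_t'|\,v_b(x)/\|v_b(x)\|\in V_x$. This proves (ii).
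\end{proof}

Part (i) is Theorem \ref{thm:structure}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $(X,\mu)$ is not infinitesimally Hilbertian. By (D3), the parallelogram identity fails for some $b_1,b_2\in\D$ on a Borel set $E$ of positive measure. Take $\B=\Q b_1+\Q b_2$. For a.e.\ $x\in E$ the space $V_x$ is a non-Euclidean plane and $|b_1|(x)>0$. Thus $\ev_\#\hat\eta_{b_1}(E)>0$. By Proposition \ref{prop:structure}(ii) and Fubini's theorem, there is a Lipschitz curve $\gamma$ such that, for a set of times of positive measure, $|\gamma_t'|>0$ and every blow-up of $\gamma$ at $t$ is a Finsler line. This contradicts the hypothesis.
\end{proof}

\subsection{Spaces without Finsler lines}
\begin{proposition}\label{prop:split}
In a Euclidean product $Y=\R\times Y'$, no line $\R\times\{z\}$ is a Finsler line.
\end{proposition}
\begin{proof}
Let $\pi\colon Y_0\to V$ be a submetry onto a normed plane which maps $\R\times\{z\}\subset Y_0$ isometrically onto a linear subspace. After a translation, $\pi(t,z)=tv$ with $\|v\|=1$. Choose $\xi\in V^*$ with $\|\xi\|=\xi(v)=1$. Each $w\in V$ has a preimage $y=(c,z')$ at distance $\|w\|$ from $(0,z)$. For all $t\in\R$,
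\[
(\xi(w)-t)^2\le\|w-tv\|^2\le d(y,(t,z))^2=\|w\|^2-2ct+t^2.
\]
Letting $t\to\pm\infty$ shows that $c=\xi(w)$. So $q(w)=\|w\|^2-\xi(w)^2$ satisfies $q(w-tv)\le q(w)$ for all $w$ and $t$. Therefore $q$ descends to an even, $2$-homogeneous function on the line $V/\R v$. It follows that $q$ is a quadratic form, and so is $\|\cdot\|^2$.
\end{proof}

\begin{proposition}\label{prop:cat}
Every normed plane which is a subquotient of a proper ${\rm CAT}(0)$ space is Euclidean.
\end{proposition}
\begin{proof}
Let $\pi\colon Y_0\to V$ be a submetry with $Y_0$ closed, and fix unit vectors $v,w\in V$. Let $\Lambda(y)$ be the set of restrictions to $[-1,1]$ of the $v$-lifts with $\gamma_0=y$. It is non-empty, compact in the uniform metric, and upper semicontinuous in $y$. By Fort's theorem \cite{Fort}, such a set-valued map on a complete metric space has a point of continuity $y_0$.

Fix $\gamma\in\Lambda(y_0)$ and put $p_\pm=\gamma_{\pm1}$. As $y\to y_0$ in $Y_0$, there are members of $\Lambda(y)$ whose endpoints tend to $p_\pm$. By angle comparison,
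\begin{equation}\label{eq:angle}
\angle_y(p_-,p_+)\to\pi.
\end{equation}
Let $\sigma$ be a $w$-lift with $\sigma_0=y_0$. The function $u(t)=d(p_-,\sigma_t)+d(p_+,\sigma_t)$ is convex. By the first variation formula \cite[Corollary II.3.6]{BH} and the triangle inequality for angles, its left derivative at a small $t>0$ is
\[
\cos\angle_{\sigma_t}(p_-,y_0)+\cos\angle_{\sigma_t}(p_+,y_0)\le\pi-\angle_{\sigma_t}(p_-,p_+).
\]
By \eqref{eq:angle} and convexity, the right derivative of $u$ at $0$ is non-positive. In other words, $\cos\alpha_-+\cos\alpha_+\ge0$, where $\alpha_\pm=\angle_{y_0}(p_\pm,\sigma_1)$. For $s>0$ we have
\[
\|\pm sv-w\|^2\le\lim_{t\downarrow0}t^{-2}d(\gamma_{\pm st},\sigma_t)^2=s^2+1-2s\cos\alpha_\pm.
\]
Adding the two inequalities gives \eqref{eq:parV}.
\end{proof}

\begin{proposition}\label{prop:carnot}
Every normed plane which is a subquotient of a sub-Riemannian Carnot group $G$ is Euclidean.
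\end{proposition}
\begin{proof}
Let $\mathcal G$ be the compact metrizable space of unit speed geodesic lines with $\gamma_0=1_G$. Call $\gamma\in\mathcal G$ \emph{straight} if $\gamma_t=\exp(ta)$ with $a$ horizontal, and let $\kappa(\gamma)$ be the distance in $\mathcal G$ from $\gamma$ to the set of straight lines. The dilations $\delta_\lambda$ act on $\mathcal G$ by $(S_r\gamma)_t=\delta_{1/r}(\gamma_{rt})$.

Hakavuori and Le Donne \cite{HLD} proved that, in step $s$, every $s$ times iterated tangent of a geodesic is straight. So a line which is a tangent of itself at $0$ is straight. By Poincar\'e recurrence, for $0<\lambda<1$ every $S_\lambda$-invariant probability measure on $\mathcal G$ is concentrated on $\{\kappa=0\}$. Limits of orbit averages are invariant, and therefore
\begin{equation}\label{eq:average}
\lim_{n\to\infty}\frac1n\sum_{k<n}\kappa(S_{\lambda^k}\gamma)=0\quad\text{for every }\gamma\in\mathcal G.
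\end{equation}

Let $\pi\colon Y_0\to V$ be a submetry with $Y_0\subset G$ closed. Fix unit vectors $v,w\in V$ and $0<\varepsilon<1$. Call $z\in Y_0$ \emph{good at scale $r$} if there are a $v$-lift and a $w$-lift starting at $z$, each of which satisfies $\kappa(S_r(z^{-1}\gamma))<\varepsilon$.

We claim that, for some $y\in Y_0$ and $r>0$, every point of $Y_0\cap B(y,r)$ is within distance $\varepsilon r$ of a point that is good at scale $r$. If not, set $r_k=(\varepsilon/4)^k$ and choose $z_k\in Y_0$ recursively so that $z_{k+1}\in B(z_k,r_k)$ and no point of $B(z_{k+1},\varepsilon r_k)$ is good at scale $r_k$. The limit of $(z_k)$ lies in all the latter balls, so it is good at none of the scales $r_k$. This contradicts \eqref{eq:average}.

Translate $y$ to $1_G$, dilate by $1/r$, normalize $\pi$ accordingly, and pass to a limit as $\varepsilon\to0$. We may thus assume that $1_G\in Y_0$, that $\pi(1_G)=0$, and that through each $z\in Y_0\cap B(1_G,1)$ there are a $v$-lift and a $w$-lift of the form $t\mapsto z\exp(ta)$.

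If $z\exp(ta)$ and $z'\exp(ta')$ are $v$-lifts, then $d(z\exp(-ta),z'\exp(ta'))\ge2t-d(z,z')$ for $t>0$, because $\pi$ is $1$-Lipschitz. Dilating by $1/t\to0$ gives $d(\exp(-a),\exp(a'))=2$. The broken line with directions $a$ and $a'$ is therefore a geodesic. It is its own tangent, so $a=a'$. Hence all our $v$-lifts have the same direction $a$. Likewise all our $w$-lifts have the same direction $c$.

If $|s|+|t|<1$, the points $(\exp(sa/n)\exp(tc/n))^n$ therefore lie in $Y_0$ and are mapped to $sv+tw$. They converge to $\exp(sa+tc)$, so $\|sv+tw\|\le|sa+tc|$. Since $|a|=|c|=1$ and the horizontal norm is Euclidean, \eqref{eq:parV} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
A tangent of type (i), (ii) or (iii) has no Finsler lines by Propositions \ref{prop:split}, \ref{prop:cat} and \ref{prop:carnot}. One of type (iv) has none because a plane is not a Lipschitz image of an $\mathcal H^2$-null set. Now apply Theorem \ref{thm:main}.
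\end{proof}

\begin{remark}\label{rmk:converse}
In a non-Euclidean normed plane $V$, let $X$ be the union of a segment and a bounded countable set which accumulates only on the segment. The countable set can be taken so dense that every tangent at a point of the segment is $V$. All non-constant curves lie in the segment, so $X$ is UIH, whereas $V$ is not. Thus no condition on the tangent spaces at almost every point of each curve can characterize UIH.
\end{remark}

\section{Finite dimensional spaces and Theorem \ref{thm:finite}}
To use the hypothesis of Theorem \ref{thm:finite} we need a tangent that carries a limit of the rescaled measures. We find suitable scales by averaging entropy over scales, in the spirit of \cite{HS}. See \cite{CS} for other results on measured tangents without doubling.

\begin{lemma}\label{lem:scales}
Let $\mathcal H^N(X)=0$. There is $C=C(N)$ such that, for $\mu$-a.e.\ $x$ and every sufficiently large integer $M$, some radius $r<1/M$ has the following properties:
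\begin{itemize}
\item[(i)] $\mu(B(x,6r))\le C\mu(B(x,r))$;
\item[(ii)] for each $2\le m\le M$ there is a set $F$ of at most $C\exp(4^m)$ points with
\[
\mu\big(B(x,2r)\setminus B(F,2^{2-m}r)\big)\le C2^{-m}\mu(B(x,r)).
\]
\end{itemize}
\end{lemma}
\begin{proof}
The claim is local, so let $\mu(X)=1$. Fix $M\ge4$, large in terms of $N$, and put $\delta=2^{-M}$. It suffices to show that every set $E$ of positive outer measure contains a point with such a radius. Let $\hat E$ be a Borel hull of $E$. Below, $C$ denotes constants depending only on $N$.

\emph{Step 1: a piece with small entropy.} Cover $X$ by Borel sets $U_i$ with $\operatorname{diam}U_i\le t_i$ and $\sum t_i^N\le1$, where $\sup t_i$ is as small as we like and all $t_i>0$. At most $2^{N(k+1)}$ indices satisfy $2^{-k-1}\le t_i<2^{-k}$. Since $\sum k^{-2}<\infty$, there are arbitrarily large $k$ for which some Borel set $A\subset\hat E$ with $\mu(A)\ge k^{-2}$ has a Borel partition into at most $2^{N(k+1)}$ sets of diameter less than $2^{-k}$. Let $\alpha=\mu|_A/\mu(A)$. The entropy of a partition is at most the logarithm of its cardinality, so
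\begin{equation}\label{eq:entropy}
\int-\log\alpha(B(z,2^{-k}))\d\alpha(z)\le N(k+1)\log2\le Nk.
\end{equation}
Take $k\ge3M$. The set $J=\Z\cap[k/3,2k/3]$ has at least $k/4$ elements. For $l\in J$ and $z\in\spt\alpha$ define
\[
\Theta_l(z)=\sum_{m=1}^M2^{-m}\log\frac{\alpha(B(z,2^{m-l}))}{\alpha(B(z,2^{-m-l}))}.
\]
Write the $m$-th logarithm as a sum of $2m$ increments between consecutive dyadic scales. For fixed $m$, each increment occurs for at most $2m$ values of $l$. Hence \eqref{eq:entropy} gives $\sum_{l\in J}\int\Theta_l\d\alpha\le4Nk$, and
\begin{equation}\label{eq:Theta}
\int\Theta_l\d\alpha\le32N\quad\text{for at least $k/8$ values of }l\in J.
\end{equation}

\emph{Step 2: comparing $\alpha$ with $\mu$.} Let
\[
I(l)=\sup\Big\{\int g\d\alpha-\log\int e^g\d\mu\ :\ g\text{ bounded},\ \Lip(g)\le2^l\Big\}.
\]
This is non-decreasing in $l$, and $0\le I(l)\le-\log\mu(A)\le2\log k$ by Jensen's inequality. If $k$ is large, some $l$ as in \eqref{eq:Theta} therefore satisfies $I(l+1)-I(l)<\delta^2$. Fix it and write $r=2^{-l}<1/M$ and $\Theta=\Theta_l$. Choose $g$ with $\Lip(g)\le1/r$ at which the functional above exceeds $I(l+1)-\delta^2$. Let $\nu$ be the probability measure proportional to $e^g\mu$.

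If $|u|\le1$ and $\Lip(u)\le1/(\delta r)$, then $g+\delta u$ competes for $I(l+1)$. Thus
\[
\delta\int u\d\alpha\le\log\int e^{\delta u}\d\nu+\delta^2\le\delta\int u\d\nu+2\delta^2.
\]
By Kantorovich duality for the metric $\min\{1,d/(\delta r)\}$, some coupling of $\alpha$ and $\nu$ gives mass at most $2\delta$ to the pairs at distance at least $\delta r$. Let $\tau$ be the sum of the two marginals of this part of the coupling. Then $\tau(X)\le4\delta$, and for all Borel sets $S$,
\begin{equation}\label{eq:coupling}
\nu(S)\le\alpha(B(S,\delta r))+\tau(S),\qquad\alpha(S)\le\nu(B(S,\delta r))+\tau(S).
\end{equation}

\emph{Step 3: choosing the point.} Let $\sigma=\Theta\alpha+\tau/\delta$. Since $B(z,8r)\subset B(x,16r)$ whenever $d(x,z)<8r$, Fubini's theorem gives
\[
\int\frac{\sigma(B(x,8r))}{\alpha(B(x,16r))}\d\alpha(x)\le\sigma(X)\le32N+4.
\]
So this quotient and $\Theta(x)$ are both at most $64N+4$ on a Borel subset of $\hat E\cap\spt\alpha$ of positive measure. That subset contains a point $x\in E$. Put $a=\alpha(B(x,r/2))$. The bound on $\Theta(x)$ yields the first of the estimates
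\[
\alpha(B(x,16r))\le Ca,\qquad\int_{B(x,8r)}\Theta\d\alpha\le Ca,\qquad\tau(B(x,8r))\le C\delta a,
\]
and the other two follow. As $M$ is large, \eqref{eq:coupling} gives $\nu(B(x,r))\ge a/2$ and $\nu(B(x,6r))\le Ca$.

Let $2\le m\le M$ and $G=\{z\in B(x,3r)\cap\spt\alpha:\Theta(z)\le2^m\}$. Then $\alpha(B(x,3r)\setminus G)\le C2^{-m}a$. For $z\in G$,
\[
\alpha(B(z,2^{-m}r))\ge\exp(-4^m)\,\alpha(B(z,2^mr))\ge\exp(-4^m)\,a.
\]
Hence a maximal $2^{1-m}r$-separated set $F\subset G$ has at most $C\exp(4^m)$ points. For $S=B(x,2r)\setminus B(F,2^{2-m}r)$ we have $B(S,\delta r)\subset B(x,3r)\setminus G$, so $\nu(S)\le C2^{-m}a$ by \eqref{eq:coupling}.

This proves (i) and (ii) for $\nu$. They follow for $\mu$, because $g$ oscillates by at most $12$ on $B(x,6r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that $(X,\mu)$ is not infinitesimally Hilbertian. By Lemma \ref{lem:test}, inequality \eqref{eq:test} fails for some $b_1,b_2,f,g$ on a Borel set $E$ of positive measure. On $E$ we have $|b_1|+|b_2|>0$ a.e.

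For any measure, the maximal operator $u\mapsto\sup_\rho\mu(B(\cdot,3\rho))^{-1}\int_{B(\cdot,\rho)}|u|\d\mu$ is of weak type $(1,1)$, see \cite{NTV}. By density of continuous functions, each $u\in L^1(\mu)$ therefore satisfies, at a.e.\ $x$,
\begin{equation}\label{eq:lebesgue}
\int_{B(x,\rho)}|u-u(x)|\d\mu=o\big(\mu(B(x,3\rho))\big)\quad\text{as }\rho\to0.
\end{equation}
After removing a null set, the conclusion of Lemma \ref{lem:scales} holds throughout $E$, and so does \eqref{eq:lebesgue} for the functions $|b_1|$, $|b_2|$, $|\div b_1|$, $|\div b_2|$, $b_1(f+g)$ and $b_2(f-g)$. By (D2), some curve of constant positive speed spends positive time in $E$. So there is $x\in E$ at which all tangents are UIH. We show that \eqref{eq:test} holds at $x$, which is a contradiction.

Let $r_j$ be given by Lemma \ref{lem:scales} for $M=j$. Let $X_j$ be the closed ball of radius $2r_j$ about $x$, with the metric $d/r_j$ and the measure
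\[
\mu_j=\mu|_{B(x,2r_j)}/\mu(B(x,r_j)).
\]
The diameters are at most $4$ and the masses lie in $[1,C]$. For every $\varepsilon>0$, a number of $\varepsilon$-balls independent of $j$ covers $X_j$ up to measure $\varepsilon$. These are the hypotheses of the Gromov--Prokhorov compactness theorem \cite[Proposition 7.1 and Lemma 5.8]{GPW}. After passing to a subsequence, we may thus regard the $X_j$ as subsets of one complete separable space $Z$, with $\mu_j$ converging weakly to a finite measure $\nu$.

Each point of $\spt\nu$ is a limit of points $z_j\in X_j$. Sending it to $[z_j]$ embeds $\spt\nu$ isometrically into a tangent at $x$. Hence $(Z,\nu)$ is infinitesimally Hilbertian.

On $X_j$ consider the functions
\[
f_j=\frac{f-f(x)}{r_j},\qquad g_j=\frac{g-g(x)}{r_j},\qquad\chi_j=\min\Big\{1,\Big(2-\frac{d(x,\cdot)}{r_j}\Big)^+\Big\}.
\]
Extend them to $Z$, keeping their Lipschitz constants and their upper and lower bounds. Along a subsequence they converge, uniformly on compact sets, to $f_\infty$, $g_\infty$ and $\chi$. Here $\Lip(f_\infty)\le\Lip(f)$, $\Lip(g_\infty)\le\Lip(g)$ and $\int\chi\d\nu\ge1$.

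Let $U\in\LIP_{bs}(Z)$. On the ball we have $b_1(f+g)=r_jb_1(U)+r_jb_1(f_j+g_j-U)$. Applying \eqref{eq:ibp} to the second term, we find
\[
\int\chi_j\,b_1(f+g)\d\mu_j\le\int\chi_j|b_1|\Lip_aU\d\mu_j+\int|f_j+g_j-U|\,\big(r_j|\div b_1|+|b_1|\big)\d\mu_j,
\]
where $\Lip_aU$ is computed in $Z$. By \eqref{eq:lebesgue} and Lemma \ref{lem:scales}(i), we may replace $b_1(f+g)$, $|b_1|$ and $|\div b_1|$ by their values at $x$, at the cost of an error tending to zero. Since $\Lip_aU$ is bounded and upper semicontinuous, the limit $j\to\infty$ gives
\[
b_1(f+g)(x)\int\chi\d\nu\le|b_1|(x)\Big(\int\chi\Lip_aU\d\nu+\int|f_\infty+g_\infty-U|\d\nu\Big).
\]
Letting $U$ approximate $f_\infty+g_\infty$ as in \eqref{eq:density}, we obtain
\[
b_1(f+g)(x)\int\chi\d\nu\le|b_1|(x)\int\chi\,|D(f_\infty+g_\infty)|\d\nu.
\]
The same argument applies to $b_2$ and $f-g$. By \eqref{eq:par} in $(Z,\nu)$,
\[
|D(f_\infty+g_\infty)|^2+|D(f_\infty-g_\infty)|^2\le2\Lip(f)^2+2\Lip(g)^2\quad\nu\text{-a.e.}
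\]
Adding the two estimates and using the Cauchy--Schwarz inequality yields \eqref{eq:test} at $x$.
\end{proof}

\section{Tree-like tangents and Theorem \ref{thm:example}}
The examples are inverse limits of branched covers of a flat torus. Such limits were used by Schioppa \cite{Sch4} to construct unrectifiable normal currents. Our covers are coarsely hyperbolic over longer and longer ranges of scales. This hides the norm of the torus from the tangents, while the horizontal and vertical flows survive.

\subsection{The construction}
Give $T=\R^2/\Z^2$ the length metric of the $\ell^1$-norm, and give its branched covers the induced length metrics. Let $\mathbb H$ be the plane tiled by unit $\ell^1$-squares with eight squares at each vertex. It is quasi-isometric to the hyperbolic plane, hence Gromov hyperbolic. We write $\lambda\mathbb H$ for $\mathbb H$ with all distances multiplied by $\lambda$.

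For an integer $K\ge8$, make $T$ an orbifold with cone points of order two at $K^{-1}\Z^2/\Z^2$. Its universal cover is $K^{-1}\mathbb H$. Its fundamental group is a cocompact Fuchsian group, and so it is residually finite. Only finitely many conjugacy classes of non-trivial elements move some point by less than $1$. Choose a normal subgroup of finite index which avoids them. The quotient is a closed surface $S_K$ in which all loops shorter than $1$ are contractible. The map $S_K\to T$ has a finite degree $D(K)$. Its local degree is two at every point over $K^{-1}\Z^2$, and one elsewhere.

Fix integers $K_j\ge8$ with $K_j\to\infty$ and integers $L_j\ge1$. Set
\[
r_1=1,\qquad s_j=r_j/K_j,\qquad r_{j+1}=s_j/L_j.
\]
Let $\Sigma_0=T$. We define branched covers $\Sigma_j\to T$ with local degree two at every point over $s_j\Z^2$, and one elsewhere. Over $T\setminus s_j\Z^2$, form the fibre product of $\Sigma_{j-1}$ and the pull-back of $S_{K_j}$ under $z\mapsto z/r_j$. Take a connected component and fill in the punctures to get $\Sigma_j$.

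The monodromy around a puncture has order at most two on the first factor and is an involution without fixed points on the second. So the local degrees are as claimed, and $\Sigma_j$ is an unbranched cover of $r_jS_{K_j}$. Consequently:
\begin{itemize}
\item the universal cover of $\Sigma_j$ is $s_j\mathbb H$, and loops shorter than $r_j$ are contractible;
\item the branched covering $P_j\colon\Sigma_j\to\Sigma_{j-1}$ preserves lengths;
\item $\Sigma_j\to T$ has degree at most $\Delta_j=\prod_{i\le j}D(K_i)$.
\end{itemize}

Next we add shortcuts which make the fibres small. Let $M_0=T$. We obtain $M_j$ from $\Sigma_j$ by attaching finitely many segments along their endpoints.
\begin{itemize}
\item Each segment of $M_{j-1}$ is attached once, at arbitrarily chosen $P_j$-preimages of its endpoints.
\item For each $z\in\Sigma_{j-1}$ lying over $r_j\Z^2$, every two points of $P_j^{-1}(z)$ are joined by a new segment of length $r_j$.
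\end{itemize}
Let $d_j$ be the length metric of $M_j$. By collapsing the new segments we extend $P_j$ to a $1$-Lipschitz surjection $M_j\to M_{j-1}$. Let $X$ be the inverse limit. We regard each $d_j$ as a pseudometric on $X$ and set $d=\sup_jd_j$.

\begin{lemma}\label{lem:close}
For $j\ge1$ we have $d_j\le d\le d_j+24\,r_{j+1}(1+d_j/r_j)$.
\end{lemma}
\begin{proof}
Call a path in $M_i$ a \emph{piece} if it is a polygonal path in $\Sigma_i$ or lies in a single segment. Two points in a fibre of $M_{i+1}\to M_i$ can be joined by at most three pieces of total length at most $3r_{i+1}$. If the fibre contains new segments this is clear. Otherwise, lift from both points a path of length at most $r_{i+1}$ to a point over $r_{i+1}\Z^2$, and cross a new segment.

Consider a path with $n$ pieces in $M_i$, together with preimages in $M_{i+1}$ of its endpoints. Lift each piece separately and close the $n+1$ gaps as above. The length grows by at most $3(n+1)r_{i+1}$, and the new number $n'$ of pieces satisfies $n'+1\le4(n+1)$. Since $r_{i+1}\le r_i/8$, repeating this from $M_j$ onwards adds at most $6(n+1)r_{j+1}$ in total.

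All segments of $M_j$ have length at least $r_j$. So two points at distance $t$ in $M_j$ are joined by a geodesic with $n\le2t/r_j+3$ pieces, and the claim follows.
\end{proof}

By the lemma, $d$ is bounded and $d_j\to d$ uniformly. Thus $(X,d)$ is compact. It is the Gromov--Hausdorff limit of the $M_j$, so it is geodesic.

\subsection{Properties of the limit}
\begin{lemma}\label{lem:notUIH}
The space $X$ is not UIH.
\end{lemma}
\begin{proof}
The normalized area measures of the $\Sigma_j$ are compatible with the maps $P_j$, so they define a probability measure $\mu$ on $X$. Horizontal lines of irrational height in $T$ avoid all branch values and lift uniquely to every $\Sigma_j$. This defines, $\mu$-a.e., a measure preserving flow $\Psi_t$ on $X$ with $1$-Lipschitz orbits.

Let $(p_1,p_2)\colon X\to T$ be the projection, and set $f=\dist(p_1,\Z)$ and $g=\dist(p_2,\Z)$. For Lipschitz $u$ we have $\|u\circ\Psi_t-u\|_{L^2}\le t\|\Lip_au\|_{L^2}$. By \eqref{eq:density} it follows that $\|f\circ\Psi_t-f\|_{L^2}\le t\||Df|\|_{L^2}$. Letting $t\downarrow0$ gives $\int|Df|^2\d\mu\ge1$. The vertical flow gives the same bound for $g$. On the other hand, $f+g$ and $f-g$ are $1$-Lipschitz, because $T$ carries the $\ell^1$-metric. Hence
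\[
\int|D(f+g)|^2+|D(f-g)|^2\d\mu\le2<4\le2\int|Df|^2+|Dg|^2\d\mu.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:trees}
Let $Y=\lim_\omega(X,d/\rho_n,x)$ be a tangent. Suppose that there are indices $i(n)$ with $\lim_\omega s_{i(n)}/\rho_n=0$ and $c:=\lim_\omega r_{i(n)}/\rho_n\in(0,\infty]$. Then every ball of radius less than $c/4$ in $Y$ is an $\R$-tree.
\end{lemma}
\begin{proof}
We have $r_{i+1}\le s_i$ and $r_{i+1}/r_i\to0$. So Lemma \ref{lem:close} identifies $Y$ with a pointed ultralimit of the spaces $(M_{i(n)},d_{i(n)}/\rho_n)$.

The universal cover $\tilde M_i$ consists of copies of $s_i\mathbb H$, joined by segments in the pattern of a tree. It is therefore $Cs_i$-hyperbolic, with an absolute constant $C$. A loop in $M_i$ shorter than $r_i$ cannot cross a segment, so it is contractible. Hence balls of radius less than $r_i/4$ in $M_i$ are isometric to balls in $\tilde M_i$. Finally, every pointed ultralimit of the spaces $\rho_n^{-1}\tilde M_{i(n)}$ is geodesic and $0$-hyperbolic, that is, an $\R$-tree.
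\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Lemma \ref{lem:notUIH}, $X$ is not UIH. Lemma \ref{lem:trees}, with $\rho_n=\sqrt{r_ns_n}$ and $i(n)=n$, shows that $X$ has an $\R$-tree as a tangent at every point.

The surface $\Sigma_j$ is tiled by at most $\Delta_jr_{j+1}^{-2}$ squares of side $r_{j+1}$. At most $\Delta_i^2r_i^{-2}$ segments are created at stage $i$. So the segments of $M_j$ can be cut into at most $\sum_{i\le j}\Delta_i^2/(r_ir_{j+1})\le\Delta_j^2r_{j+1}^{-2}$ arcs of length $r_{j+1}$. By Lemma \ref{lem:close},
\begin{equation}\label{eq:cover}
X\text{ is covered by }2\Delta_j^2r_{j+1}^{-2}\text{ sets of diameter at most }50\,r_{j+1}.
\end{equation}

For (b), choose $L_j$ so large that $\Delta_j^2r_{j+1}^{1/j}\le1$. Then \eqref{eq:cover} gives $\dim_HX\le2$. Equality holds because $X$ has a Lipschitz map onto $T$.

For (a), take $L_j=1$, so that $s_j=r_{j+1}$. As long as $K_j$ keeps a constant value $K$, the number of sets in \eqref{eq:cover} is bounded by a constant times a fixed power of $1/r_{j+1}$. We keep this value until $2\Delta_j^2r_{j+1}^{-2}h(50r_{j+1})\le1/K$, and then pass to $K+1$. In this way $K_j\to\infty$ and $\mathcal H^h(X)=0$.

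Given any scales $\rho_n\to0$, define $j(n)$ by $r_{j(n)+1}<\rho_n\le r_{j(n)}$. If $\lim_\omega r_{j(n)+1}/\rho_n=0$, then Lemma \ref{lem:trees} applies with $i(n)=j(n)$. Otherwise it applies with $i(n)=j(n)+1$. So every tangent is a complete geodesic space which is locally an $\R$-tree. It is in particular locally ${\rm CAT}(0)$, and hence UIH by \cite{DGPS}.
\end{proof}

\appendix
\section{Universal infinitesimal Hilbertianity of \texorpdfstring{${\rm RCD}(K,\infty)$}{RCD(K,infinity)} spaces}
The criterion of \cite{NPS} does not reach ${\rm RCD}(K,\infty)$ spaces, because the splitting theorem fails for them. The heat flow allows us to verify Lemma \ref{lem:test} directly.

\begin{theorem}
If $(X,d,\mathfrak m)$ is an ${\rm RCD}(K,\infty)$ space with $\spt\mathfrak m=X$, then $(X,d)$ is UIH.
\end{theorem}
\begin{proof}
We use the following facts from \cite[Section 6]{AGS14} and \cite{AGMR}. The heat flow is given at every point by $H_tu(x)=\int u\d h_{t,x}$, where the probability measures $h_{t,x}\ll\mathfrak m$ converge weakly to $\delta_x$ as $t\downarrow0$. It maps bounded functions to continuous ones. For $u\in\LIP_{bs}(X)$, the function $H_tu$ is Lipschitz, and the square of its slope is everywhere at most $e^{-2Kt}H_t(|Du|^2)$. Here $|Du|$ refers to $\mathfrak m$.

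This bound is continuous and $X$ is a length space, so it also bounds $(\Lip_aH_tu)^2$. By \eqref{eq:par} for $\mathfrak m$, all $f,g\in\LIP_{bs}(X)$ therefore satisfy
\[
\big(\Lip_aH_t(f+g)\big)^2+\big(\Lip_aH_t(f-g)\big)^2\le e^{-2Kt}\big(2\Lip(f)^2+2\Lip(g)^2\big)\quad\text{everywhere.}
\]
Let $\mu$ be any boundedly finite Radon measure and $b_1,b_2\in\D(X,\mu)$. Then $b_1(H_t(f+g))+b_2(H_t(f-g))$ is $\mu$-a.e.\ at most $e^{-Kt}$ times the right side of \eqref{eq:test}. Integrate this against a non-negative $\chi\in\LIP_{bs}(X)$. Since $H_t(f\pm g)\to f\pm g$ pointwise and boundedly, \eqref{eq:ibp} lets us pass to the limit $t\downarrow0$. As $\chi$ is arbitrary, \eqref{eq:test} follows, and Lemma \ref{lem:test} applies.
\end{proof}

\end{document}
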